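\documentclass{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\pf}{\noindent\textit{Proof}: }
\newcommand{\epf}{\hfill\rule{.7em}{.7em}\medskip}
\newcommand{\lt}{{\L}o{\'s}-Tarski}
\newcommand{\Linf}{\ensuremath{L_{\infty\omega}}}
\newcommand{\Lone}{\ensuremath{L_{\omega_1\omega}}}
\newcommand{\tp}{\mathrm{tp}_\forall}
\newcommand{\hgt}{\mathrm{ht}}

\begin{document}

\title{Theories Preserved under Substructures\\ modulo Bounded Cores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Sankaran, Adsul, Madan, Kamath and Chakraborty proved that a first order sentence is preserved under substructures modulo cores of size $k$ iff it is equivalent to an $\exists^k\forall^*$ sentence. For theories with this property, an $\exists^k\forall^*$ axiomatization was known only under an additional hypothesis, and their characterization was left open. We prove the axiomatization unconditionally, in every vocabulary. We also decide the hypothesis: it holds for $k=1$ when all function symbols are unary, and it fails for every $k\ge2$, already for directed graphs. With countably many function and constant symbols, the theories in question are exactly those equivalent to $\exists^k\bar x\,\psi$ for an infinitary universal formula $\psi$. We show that this description is best possible in three ways. No countable ordinal bounds the rank of $\psi$, even for directed graphs. The description fails with $\aleph_1$ constants. Finally, for $k\ge1$ no Borel, or even analytic, family of first order axiom sets can take its place.
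\end{abstract}

\section{Introduction}

A preservation theorem matches a closure property of a class of structures with the shape of its axioms. The prototype is the {\lt} theorem, by which a first order (FO) sentence or theory is closed under substructures exactly when it has universal axioms \cite{CK}. Sankaran, Adsul, Madan, Kamath and Chakraborty \cite{source} relaxed the closure property. They ask only that each model have a \emph{core} of at most $k$ elements such that all substructures containing the core are models. Their main theorem says that a sentence has this property, called $PSC(k)$, iff it is equivalent to an $\exists^k\forall^*$ sentence. Over finite structures the theorem fails \cite{source,revisit}.

Over arbitrary structures, later work sought to extend the theorem to theories \cite{SAC13,SAC16,thesis}. The dual theorem, on $\forall^k\exists^*$ axioms, does extend. For a $PSC(k)$ theory, Sankaran, Adsul and Chakraborty obtained $\Sigma^0_2$ axioms with no bound on the number of existential quantifiers. They obtained the bound $k$ only under a hypothesis on how cores behave in elementary extensions. Sankaran \cite{summary} singles out the characterization of $PSC(k)$ theories as an open problem.

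In this paper we remove the hypothesis, decide when it is true, and determine what form a characterization can take. Section~\ref{sec:main} states the results. Section~\ref{sec:sat} proves that every $PSC(k)$ theory has $\exists^k\forall^*$ axioms, and characterizes the theories having such axioms. Section~\ref{sec:pos} proves the hypothesis for one-element cores when all functions are unary. Section~\ref{sec:fail} refutes it in the other cases, and gives two lower bounds on infinitary axioms. Section~\ref{sec:fo} rules out a characterization by the form of FO axioms. The exact characterization, which is infinitary, is proved in Section~\ref{sec:proof}. Section~\ref{sec:concl} lists some remaining questions.

The dual notion, preservation under unions of substructures, has an older history. It was studied by Keisler \cite{keisler-unions} for FO, and by Weinstein \cite{weinstein} and Nebres \cite{nebres} for \Lone. Malitz \cite{malitz} proved the {\lt} theorem for \Lone. The negation of a countable theory is a sentence of \Lone, so the countable case of our Theorem~\ref{thm:char} is the dual of a theorem on unions in this tradition, and we claim no priority for that case. What we add to it is the extension to arbitrarily many relation symbols, and the results showing that it cannot be improved even for FO theories.

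Our notation follows \cite{CK,source}. A vocabulary $\tau$ may have any cardinality, and we put $\lambda=|\tau|+\aleph_0$. Structures are non-empty. A \emph{theory} is a set of FO sentences, and \emph{equivalent} means having the same models. A \emph{digraph} is a structure with one binary relation $E$, loops being allowed. An $\exists^k\forall^*$ sentence is an FO sentence $\exists x_1\ldots\exists x_k\forall\bar y\,\mu$ with $\mu$ quantifier-free. For a finite tuple $\bar a$ of a structure, $\tp(\bar a)$ is the set of universal FO formulae true of $\bar a$.

The logic \Linf\ allows conjunctions and disjunctions of arbitrary sets of formulae, with finitely many free variables in all. In \Lone\ these sets are countable. A formula of \Linf\ is \emph{universal} if it is built from quantifier-free FO formulae by $\bigwedge$, $\bigvee$ and $\forall$. If such a formula holds of $\bar a$ in $M$, it holds of $\bar a$ in every substructure containing $\bar a$. \emph{Rank} means quantifier rank: a quantifier adds one, and $\bigwedge,\bigvee$ take suprema. A formula or set of formulae \emph{implies} $T$ if every structure in which some tuple satisfies it is a model of $T$.

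\section{Theories preserved under substructures modulo cores}\label{sec:main}

\begin{defn}[\cite{source,SAC16}]
Let $M$ be a model of a theory $T$. A subset $C$ of $M$ is a \emph{core} of $M$ if every substructure of $M$ containing $C$ is a model of $T$. We write $T\in PSC(k)$ if every model of $T$ has a core of size at most $k$.
\end{defn}

Cores are called \emph{cruxes} in \cite{SAC16,thesis}. A superset of a core is a core. Hence $T\in PSC(k)$ iff every model has a $k$-tuple whose entries form a core, and we call such a tuple a core too.

\subsection{The case of first order axioms}

The result that we generalize is the following.

\begin{theorem}[\cite{source}]\label{thm:source}
Over a finite vocabulary, a sentence is in $PSC(k)$ iff it is equivalent to an $\exists^k\forall^*$ sentence.
\end{theorem}

Two examples show how theories differ from sentences.

\medskip
\textbf{Example 1} (\cite{thesis,summary})\textbf{:} Take the digraph theory saying, for each $n$, that some vertex is on no cycle of length at most $n$. Its axioms are $\exists^1\forall^*$. A disjoint union of cycles of unbounded lengths is a model. It has no finite core, since a finite union of these cycles is not a model.

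\medskip
\textbf{Example 2:} Take the digraph theory saying that all directed cycles have the same length, and that if this length is $n$ then there are at least $2n$ vertices. Every model has a finite core: any $2n$ vertices if there is an $n$-cycle, and $\emptyset$ if there is no cycle. For a sentence, finite cores would force bounded cores \cite{source}. Here, let $M$ be an $n$-cycle together with $n>k$ isolated vertices. Any $k$-tuple misses an isolated vertex, and deleting that vertex always gives the same non-model, up to isomorphism. So for no $k$ is the theory in $PSC(k)$ or axiomatized by $\exists^k\forall^*$ sentences.

\medskip
Call a finite core of $M$ \emph{persistent} if it is also a core of some $\lambda$-saturated elementary extension of $M$. We use the following formulation of the hypothesis of \cite{SAC16,thesis} about a theory $T\in PSC(k)$.
\begin{quote}
\textbf{(H)}\quad Every model of $T$ has a persistent core of size at most $k$.
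\end{quote}
Those works show, for finite vocabularies, that $T$ is equivalent to a $\Sigma^0_2$ theory, and under their hypothesis to an $\exists^k\forall^*$ theory. Our first result needs no hypothesis.

\begin{theorem}\label{thm:fo}
Let $T\in PSC(k)$ be a theory over any vocabulary. For every FO sentence $\phi$ with $T\models\phi$, there is an $\exists^k\forall^*$ sentence $\theta_\phi$ such that $T\models\theta_\phi$ and $\theta_\phi\models\phi$. In particular, $T$ is equivalent to a set of $\exists^k\forall^*$ sentences.
\end{theorem}

Taking $T=\{\phi\}$ gives the non-trivial direction of Theorem~\ref{thm:source}. The number $k$ cannot be lowered, as the sentence ``there are at least $k$ elements'' shows.

\subsection{The case of infinitary axioms}

By Example 1, having $\exists^k\forall^*$ axioms does not put a theory in $PSC(k)$. For an exact characterization, one block of $k$ quantifiers must serve for the whole theory.

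\begin{theorem}\label{thm:char}
Let $\tau$ have at most countably many function and constant symbols, and any number of relation symbols. A theory over $\tau$ is in $PSC(k)$ iff it is equivalent to $\exists x_1\ldots\exists x_k\,\psi$ for some universal formula $\psi$ of \Linf. If $\tau$ is countable, $\psi$ can be taken in \Lone.
\end{theorem}

We postpone the proof to Section~\ref{sec:proof}, and first ask whether anything simpler or more general could be true. The answers are as follows.
\begin{enumerate}
\item If $k=1$ and all function symbols are unary, then (H) holds and rank $\omega$ suffices for $\psi$, whatever the size of $\tau$ (Theorem~\ref{thm:one}).
\item For digraphs and $k\ge2$, (H) fails, and no countable ordinal bounds the rank needed for $\psi$ (Theorem~\ref{thm:rank}).
\item For $k\ge2$, Theorem~\ref{thm:char} fails if $\aleph_1$ constants are allowed (Theorem~\ref{thm:const}).
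\item Both failures occur for $k=1$ if a binary function symbol is allowed (Corollary~\ref{cor:pair}).
\item For $k\ge1$, no analytic family of FO theories captures $PSC(k)$ up to equivalence (Corollary~\ref{cor:nofo}).
\end{enumerate}
For $k=0$, the {\lt} theorem gives universal FO axioms in every vocabulary.

\section{Revisiting saturation}\label{sec:sat}

We use three facts from \cite[Sections 5.1 and 5.2]{CK}. Every structure has a $\lambda$-saturated elementary extension. Naming finitely many elements preserves $\lambda$-saturation. Finally, if $M$ is $\lambda$-saturated, $|N|\le\lambda$, and every existential sentence true in $N$ is true in $M$, then $N$ embeds in $M$. The next lemma is the step on which the proof of Theorem~\ref{thm:source} in \cite{source} rests.

\begin{lemma}\label{lem:embed}
Let $M$ be $\lambda$-saturated, $\bar a$ a finite tuple of $M$, and $S$ a theory. Then $\bar a$ lies in a substructure of $M$ satisfying $S$ iff $S\cup\tp(\bar a)$ is satisfiable.
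\end{lemma}
\pf In a substructure containing $\bar a$, the tuple still satisfies $\tp(\bar a)$. Conversely, let $(N,\bar b)$ satisfy $S\cup\tp(\bar a)$. By the L\"owenheim-Skolem theorem we may assume $|N|\le\lambda$. Every existential sentence true in $(N,\bar b)$ is true in $(M,\bar a)$. So $(N,\bar b)$ embeds in $(M,\bar a)$, and the image is the required substructure.\epf

We deduce a separation lemma for two theories. Interpolants for cores and covers were considered earlier in \cite{SAC13}.

\begin{lemma}\label{lem:sep}
For theories $T$ and $S$, the following are equivalent.
\begin{enumerate}
\item Every model $M$ of $T$ has a $k$-tuple that lies in no substructure of $M$ satisfying $S$.
\item There is an $\exists^k\forall^*$ sentence $\theta$ with $T\models\theta$ and $S\models\neg\theta$.
\end{enumerate}
\end{lemma}
\pf For $(2)\rightarrow(1)$, take a witness for $\theta$.

For $(1)\rightarrow(2)$, let $\Theta$ be the set of $\exists^k\forall^*$ sentences $\theta$ with $S\models\neg\theta$. It contains an unsatisfiable sentence. Up to equivalence it is closed under disjunction, because for disjoint $\bar y,\bar z$ the sentence $\exists\bar x\forall\bar y\,\mu\vee\exists\bar x\forall\bar z\,\nu$ is equivalent to $\exists\bar x\forall\bar y\forall\bar z\,(\mu\vee\nu)$.

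We claim that every model $M$ of $T$ satisfies a member of $\Theta$. Passing to an elementary extension, we may assume that $M$ is $\lambda$-saturated. Take $\bar a$ as in (1). By Lemma~\ref{lem:embed}, $S\cup\tp(\bar a)$ is unsatisfiable. Since $\tp(\bar a)$ is closed under conjunction up to equivalence, compactness gives $\psi\in\tp(\bar a)$ with $S\models\neg\exists\bar x\,\psi$. Then $\exists\bar x\,\psi$ is in $\Theta$ and is true in $M$.

Thus $T\cup\{\neg\theta\mid\theta\in\Theta\}$ is unsatisfiable. By compactness, $T$ implies a finite disjunction of members of $\Theta$, and hence a single member.\epf

The hypothesis (H) is avoided by applying this lemma to one axiom at a time.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:fo}}: If $T\models\phi$, then a core lies in no substructure satisfying $\neg\phi$. Lemma~\ref{lem:sep} with $S=\{\neg\phi\}$ gives $\theta_\phi$. The set $\{\theta_\phi\mid\phi\in T\}$ is equivalent to $T$.\epf

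The same proof works modulo a theory $V$, as in \cite{SAC16}, where all structures and substructures are required to satisfy $V$. One applies Lemma~\ref{lem:sep} to $V\cup T$ and $V\cup\{\neg\phi\}$.

The lemma also identifies the weakening of $PSC(k)$ that corresponds exactly to $\exists^k\forall^*$ axioms. The core is allowed to depend on the non-model that it has to exclude.

\begin{theorem}\label{thm:eka}
A theory $T$ is equivalent to a set of $\exists^k\forall^*$ sentences iff for all $M\models T$ and $N\not\models T$, some $k$-tuple of $M$ lies in no substructure of $M$ elementarily equivalent to $N$.
\end{theorem}
\pf If $T$ has such axioms, choose one that fails in $N$ and take a witness for it in $M$. Conversely, given $N\not\models T$, apply Lemma~\ref{lem:sep} with $S$ the complete theory of $N$. This gives an $\exists^k\forall^*$ consequence of $T$ that fails in $N$. So the $\exists^k\forall^*$ consequences of $T$ axiomatize $T$.\epf

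\section{A positive special case for (H)}\label{sec:pos}

We first restate persistence without reference to extensions.

\begin{lemma}\label{lem:pers}
A finite tuple $\bar a$ of a model $M$ of $T$ is a persistent core iff $\tp(\bar a)$ implies $T$. In that case $\bar a$ is a core of every elementary extension of $M$.
\end{lemma}
\pf Suppose $\tp(\bar a)$ implies $T$. If a substructure of an elementary extension of $M$ contains $\bar a$, then $\bar a$ satisfies $\tp(\bar a)$ there, so the substructure is a model of $T$. Suppose instead that $\tp(\bar a)\cup\{\neg\phi\}$ is satisfiable for some $\phi\in T$. By Lemma~\ref{lem:embed}, $\bar a$ is not a core of any $\lambda$-saturated elementary extension of $M$.\epf

\begin{theorem}\label{thm:one}
Let $\tau$ have no function symbol of arity greater than $1$. For a theory $T$ over $\tau$, the following are equivalent.
\begin{enumerate}
\item $T\in PSC(1)$.
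\item Every model of $T$ has a persistent core of size $1$.
\item $T$ is equivalent to $\exists x\bigwedge_{\phi\in T}\bigvee U_\phi$, where $U_\phi$ is the set of universal FO formulae $\psi(x)$ that imply $\phi$.
\end{enumerate}
\end{theorem}
\pf \underline{$(1)\rightarrow(2)$}: Suppose no element of $M\models T$ is a persistent core. Let $M^*$ be a $\lambda$-saturated elementary extension of $M$. By Lemmas~\ref{lem:pers} and~\ref{lem:embed}, each $a\in M$ lies in a substructure $B_a\subseteq M^*$ with $B_a\not\models T$. Since all functions are unary, $N=\bigcup_{a\in M}B_a$ is the universe of a substructure of $M^*$, and $M\subseteq N\subseteq M^*$.

By Theorem~\ref{thm:fo}, $T$ has $\exists^1\forall^*$ axioms. A witness for such an axiom in $M$ is a witness in $M^*$, and therefore in $N$. So $N\models T$. But every element of $N$ lies in one of the non-models $B_a\subseteq N$. This contradicts (1).

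\underline{$(2)\rightarrow(3)$}: The sentence in (3) implies each $\phi\in T$. Conversely, let $a$ be a persistent core of a model of $T$. By Lemma~\ref{lem:pers} and compactness, $\tp(a)$ meets every $U_\phi$.

\underline{$(3)\rightarrow(1)$}: The formula after $\exists x$ is universal, so a witness is a core.\epf

For $k=2$ the first argument breaks down, because a pair with one element in $B_a$ and the other in $B_{a'}$ may be a core of $N$. The next section exploits such pairs.

\section{Failure of (H), and limits of Theorem~\ref{thm:char}}\label{sec:fail}

Our lower bounds use a one-sided version of Karp's back-and-forth systems \cite{karp}.

\begin{defn}
Let $A$ be a common substructure of $B$ and $M$, and let $\alpha$ be an ordinal. We say that $B$ is \emph{$\alpha$-embeddable in $M$ over $A$} if there are non-empty sets $\mathcal F_\beta$, for $\beta\le\alpha$, with the following properties.
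\begin{enumerate}[(i)]
\item Each $f\in\mathcal F_\beta$ embeds into $M$ a substructure of $B$ containing $A$, and is the identity on $A$.
\item If $\gamma<\beta\le\alpha$, $f\in\mathcal F_\beta$ and $Y\subseteq B$ is finite, then some $g\in\mathcal F_\gamma$ extends $f$ and has $Y$ in its domain.
\end{enumerate}
A model $M$ of $T$ is \emph{$\alpha$-opaque} if for every finite $X\subseteq M$ there are $A\supseteq X$ and $B\not\models T$ such that $B$ is $\alpha$-embeddable in $M$ over $A$.
\end{defn}

\begin{lemma}\label{lem:opaque}
Let $M$ be an $\alpha$-opaque model of $T$. Then no universal formula $\psi(\bar x)$ of \Linf\ of rank at most $\alpha$ both holds of a tuple of $M$ and implies $T$. Hence $T$ is not equivalent to any disjunction of sentences $\exists\bar x\,\psi$ with such $\psi$, whatever the lengths of the tuples $\bar x$. If $\alpha\ge\omega$, then $M$ has no persistent core.
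\end{lemma}
\pf Let $M\models\psi(\bar a)$, and choose $A$, $B$ and $(\mathcal F_\beta)$ for the set of entries of $\bar a$. We show by induction on universal $\chi$ that if $\chi$ has rank at most $\beta\le\alpha$, $f\in\mathcal F_\beta$, $\bar b$ is in the domain of $f$ and $M\models\chi(f\bar b)$, then $B\models\chi(\bar b)$.

The quantifier-free case holds by (i), and the cases of $\bigwedge$ and $\bigvee$ are immediate. Let $\chi=\forall y\,\chi'$, where $\chi'$ has rank $\gamma<\beta$. Given $c\in B$, extend $f$ to some $g\in\mathcal F_\gamma$ defined at $c$. Then $M\models\chi'(g\bar b,gc)$, so $B\models\chi'(\bar b,c)$.

Taking any $f\in\mathcal F_\alpha$ gives $B\models\psi(\bar a)$, although $B\not\models T$. The last assertion follows from Lemma~\ref{lem:pers}, since $\bigwedge\tp(\bar a)$ has rank at most $\omega$.\epf

\subsection{No countable rank suffices over digraphs}

\begin{theorem}\label{thm:rank}
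For each countable ordinal $\alpha$ there is a digraph theory $T_\alpha\in PSC(2)$, with $\exists^1\forall^*$ axioms, that has a countable $\alpha$-opaque model. Consequently, for every $k\ge2$, (H) fails for $T_\omega$, and no countable ordinal bounds the rank needed in Theorem~\ref{thm:char} for digraph theories.
\end{theorem}

The idea is as follows. Vertices are arranged in columns, and the $m$-th axiom can fail only if column $m$ contains an infinite descending chain. Vertices may also carry labels, which assign decreasing ordinals along chains. So an infinite chain contains an unlabelled vertex. That vertex will secure all axioms but the $m$-th, and a second vertex will secure the $m$-th. In the opaque model all columns are well-ordered, but they are so long that formulae of rank $\alpha$ cannot detect this.

\medskip
\pf Partition the positive integers into the infinite sets $C_m=\{2^m(2i+1)\mid i\ge0\}$, for $m\ge0$. Every member of $C_m$ exceeds $m$. Fix a function $h$ on the positive integers that maps each $C_m$ bijectively onto the ordinal $\omega\cdot(\alpha+1)$.

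\medskip
\noindent\textbf{Step 1: The theory.} Call $x$ a \emph{point} if $E(x,x)$. Write $y\prec x$ if $x,y$ are distinct points and $E(x,y)$. For $\ell\ge2$, let $Z_\ell(x)$ be the existential formula saying that $x$ is a point on a directed cycle of length $\ell$ whose other vertices are not points. Put
\[
L_n=Z_{2n}\quad(n\ge1),\qquad I_m=Z_{2m+3}\quad(m\ge0).
\]
We read these as ``$x$ has \emph{label} $n$'' and ``$x$ has \emph{index} $m$''. Let $V$ consist of the universal closures of the following formulae.
\begin{enumerate}[(V1)]
\item $\neg(I_m(x)\wedge I_{m'}(x))$, for $m\ne m'$.
\item $\neg(I_m(x)\wedge L_n(x))$, for $n\le m$.
\item $\neg(y\prec x\wedge L_n(x)\wedge L_{n'}(y))$, whenever $h(n')\ge h(n)$.
\end{enumerate}
These are equivalent to universal sentences, so $V$ is preserved under substructures. Define
\begin{align*}
\chi_m(x)&=\bigvee_{1\le n\le m}L_n(x)\ \vee\ \bigl(I_m(x)\wedge\exists y\,(y\prec x\wedge I_m(y))\bigr),\\
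\sigma_m&=\exists x\,I_m(x)\ \wedge\ \forall x\,\bigl(E(x,x)\rightarrow\chi_m(x)\bigr),
\end{align*}
and let $T_\alpha=V\cup\{\neg\sigma_m\mid m\ge0\}$. Each $\chi_m$ is equivalent to an existential formula. Hence $\neg\sigma_m$ is equivalent to an $\exists^1\forall^*$ sentence. Moreover, if a point fails $\chi_m$ in a structure, then $\sigma_m$ fails in every substructure containing that point.

\medskip
\noindent\textbf{Step 2: $T_\alpha\in PSC(2)$.} Let $N\models T_\alpha$. If no substructure of $N$ satisfies any $\sigma_m$, then $\emptyset$ is a core. Otherwise, let $N_0\subseteq N$ satisfy $\sigma_m$. It has a point of index $m$. By (V2) and $\sigma_m$, below each point of index $m$ in $N_0$ there is another. So there are points $b_0,b_1,\ldots$ with $b_{i+1}\prec b_i$, all of index $m$ in $N_0$ and therefore in $N$.

If every $b_i$ had a label $n_i$ in $N$, then (V3) would give $h(n_0)>h(n_1)>\cdots$, which is impossible. So some $b=b_i$ has no label in $N$. By (V1), $b$ fails $\chi_{m'}$ in $N$ for every $m'\ne m$. Next, $N$ satisfies both $\neg\sigma_m$ and $\exists x\,I_m(x)$, so some point $c$ fails $\chi_m$ in $N$. By the last observation of Step 1, $\{b,c\}$ is a core.

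\medskip
\noindent\textbf{Step 3: The model.} The points of $M$ are the positive integers. For distinct points, let $E(n,n')$ hold iff $n,n'$ are in the same $C_m$ and $h(n')<h(n)$. Through each $n\in C_m$ attach two directed cycles, of lengths $2n$ and $2m+3$, using fresh vertices without loops. There are no other vertices or edges.

The point $n\in C_m$ has only the label $n$ and only the index $m$, so $M\models V$. The point of $C_m$ at which $h$ is $0$ fails $\chi_m$. Thus $M\models T_\alpha$.

\medskip
\noindent\textbf{Step 4: $M$ is $\alpha$-opaque.} Let $X\subseteq M$ be finite. Choose $m\ge1$ so that $X$ is contained in the substructure $A$ formed by the points $1,\ldots,m$ and their attached cycles. No point of $A$ is in $C_m$.

Let $B$ be the disjoint union of $A$ and the following digraph. It has points $b_0,b_1,\ldots$, with $E(b_i,b_j)$ iff $i\le j$. Through each $b_i$ it has one cycle of length $2m+3$, on fresh vertices without loops. Every point of $A$ has a label at most $m$, and every $b_i$ satisfies the last disjunct of $\chi_m$. So $B\models\sigma_m$, and $B\not\models T_\alpha$.

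Consider any $n_0,\ldots,n_r\in C_m$, with $r\ge0$, such that $h(n_0)>\cdots>h(n_r)$. Map $A$ identically, and for $i\le r$ map $b_i$ and its cycle to $n_i$ and its cycle of length $2m+3$. This embeds a substructure of $B$ in $M$. Let $\mathcal F_\beta$ consist of those maps for which $h(n_r)\ge\omega\cdot\beta$. It is non-empty for $\beta\le\alpha$.

Suppose $\gamma<\beta$ and $d\ge1$. A map in $\mathcal F_\beta$ extends to $b_{r+1},\ldots,b_{r+d}$ and their cycles, using the points of $C_m$ at which $h$ takes the values
\[
\omega\cdot\gamma+(d-1),\ \ldots,\ \omega\cdot\gamma+1,\ \omega\cdot\gamma .
\]
These values are all below $\omega\cdot\beta$, and the extension is in $\mathcal F_\gamma$. For large $d$ its domain contains any given finite subset of $B$. So $B$ is $\alpha$-embeddable in $M$ over $A$.

The remaining assertions follow from Lemma~\ref{lem:opaque}, since $PSC(2)\subseteq PSC(k)$ for $k\ge2$.\epf

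\subsection{No rank suffices with uncountably many constants}

Constants belong to every substructure, so they can force a non-model to contain an uncountable configuration. We use this to replace the well-orders above by a tree in which every node can be extended to every greater height, but which has no cofinal branch.

\begin{theorem}\label{thm:const}
Over a vocabulary consisting of relation symbols and $\aleph_1$ constants, there is a theory $T_\infty\in PSC(2)$ with a model that is $\alpha$-opaque for every ordinal $\alpha$. Hence $T_\infty$ is not equivalent to any sentence $\exists\bar x\,\psi$ with $\psi$ a universal formula of \Linf.
\end{theorem}
\pf Let $W$ be the set of injections $t:\xi\rightarrow\omega$ with $\xi<\omega_1$ and with co-infinite range. Order $W$ by inclusion, and write $\hgt(t)=\xi$. The set $W$ is closed under restriction to smaller ordinals. Each $t\in W$ extends in $W$ to every greater countable height: split the complement of its range into two infinite sets, and take the new values from one of them. The heights in a chain of $W$ are bounded below $\omega_1$, since otherwise its union would inject $\omega_1$ into $\omega$. Let $J$ be the set of finite subsets of $W$.

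\medskip
\noindent\textbf{Step 1: The theory.} The vocabulary has constants $c_\xi$ for $\xi<\omega_1$, unary predicates $P$, $Q$ and $I_j$ for $j\in J$, and binary predicates $S$, $R$ and $K_t$ for $t\in W$. Let $L_t(x)=\exists z\,K_t(x,z)$. As before, $L_t$ gives \emph{labels} and $I_j$ gives \emph{indices}. Let $V$ consist of the universal closures of the following formulae.
\begin{enumerate}[(V1)]
\item $Q(c_\xi)$; \ $I_j(x)\rightarrow P(x)$; \ and $\neg(I_j(x)\wedge I_{j'}(x))$ for $j\ne j'$.
\item $\neg(L_t(x)\wedge S(x,c_\xi))$, for $\xi\ne\hgt(t)$.
\item $\neg(L_s(x)\wedge L_t(y)\wedge R(x,y))$, for incomparable $s,t$.
\item $\bigl(L_s(x)\wedge L_t(y)\wedge S(z,c_\xi)\wedge R(x,z)\wedge R(y,z)\bigr)\rightarrow R(x,y)$, whenever $\xi\ge\hgt(s)$ and $\xi\ge\hgt(t)$.
\end{enumerate}
Again $V$ is preserved under substructures. For $j\in J$, let $\sigma_j$ be the conjunction of the following sentences.
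\begin{enumerate}[(a)]
\item $\forall x\,\bigl(P(x)\rightarrow(I_j(x)\vee\bigvee_{t\in j}L_t(x))\bigr)$.
\item $\forall u\,\bigl(Q(u)\rightarrow\exists x\,(I_j(x)\wedge S(x,u))\bigr)$.
\item $\forall x\forall y\,\bigl((I_j(x)\wedge I_j(y))\rightarrow R(x,y)\bigr)$.
\end{enumerate}
Put $T_\infty=V\cup\{\neg\sigma_j\mid j\in J\}$. A counterexample to (a) or (b) is one element, and a counterexample to (c) is a pair. Each remains a counterexample in every substructure containing it.

\medskip
\noindent\textbf{Step 2: $T_\infty\in PSC(2)$.} Let $N\models T_\infty$. If $\emptyset$ is not a core, then some substructure satisfies some $\sigma_j$. This substructure contains all the constants. By (b) and (c) it has elements $b_\xi$, for $\xi<\omega_1$, such that $I_j(b_\xi)$, $S(b_\xi,c_\xi)$ and $R(b_\xi,b_\eta)$ hold for all $\xi,\eta$.

By (V2), a label of $b_\xi$ in $N$ has height $\xi$. By (V3), all these labels form a chain. So there is $\xi_0<\omega_1$ such that $b_\xi$ has no label in $N$ for $\xi\ge\xi_0$.

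Call an element \emph{blocking} if it has index $j$ and no label in $N$. By (V1), a blocking element is a counterexample to part (a) of $\sigma_{j'}$ for every $j'\ne j$. It therefore suffices to find a set of at most two elements that contains both a blocking element and a counterexample to a part of $\sigma_j$.

Recall that $N\models\neg\sigma_j$. If (a) or (b) has a counterexample $e$ in $N$, take $\{e,b_{\xi_0}\}$. Otherwise (c) has a counterexample $(x,y)$. If $x$ or $y$ has no label, take $\{x,y\}$. If they have labels $s$ and $t$, let $\xi=\max(\xi_0,\hgt(s),\hgt(t))$. By (V4), one of $(x,b_\xi)$ and $(y,b_\xi)$ is a counterexample to (c), and we take that pair.

\medskip
\noindent\textbf{Step 3: The model.} The universe of $M$ is the disjoint union of $Q=\omega_1$, the set $P=W\times J$ of points, and a set containing one tag $(t,j)^*$ for each point $(t,j)$. Interpret $c_\xi$ as $\xi$ and $I_j$ as $W\times\{j\}$. Let $K_t$ relate each point of the form $(t,j)$ to its tag, and let $S$ relate $(t,j)$ to $\hgt(t)$. Let $R$ relate $(s,j)$ to $(t,j')$ iff $j=j'$ and $s,t$ are comparable.

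Axioms (V1)--(V3) hold by construction, and (V4) holds because two restrictions of one function are comparable. Part (c) of every $\sigma_j$ fails, since $W$ is not a chain. So $M\models T_\infty$.

\medskip
\noindent\textbf{Step 4: $M$ is $\alpha$-opaque for all $\alpha$.} Given a finite $X\subseteq M$, let $A\supseteq X$ consist of $Q$ and finitely many points together with their tags. Choose $j\in J$ that contains the labels of all these points and differs from all their indices. Form $B$ by adding to $A$ new elements $b_\xi$, for $\xi<\omega_1$. The only new facts are $P(b_\xi)$, $I_j(b_\xi)$, $S(b_\xi,\xi)$ and $R(b_\xi,b_\eta)$, for all $\xi,\eta$. Then $B\models\sigma_j$, so $B\not\models T_\infty$.

For $t\in W$, let $f_t$ be the identity on $A$ and send $b_\xi$ to $(t|_\xi,j)$ for each $\xi\le\hgt(t)$. This is an embedding, because $A$ contains no point of index $j$ and no tag of such a point. If $t\subseteq t'$ then $f_t\subseteq f_{t'}$, and $t'$ can be taken of any greater countable height. So we may put $\mathcal F_\beta=\{f_t\mid t\in W\}$ for every $\beta$. The last assertion of the theorem follows from Lemma~\ref{lem:opaque}.\epf

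\subsection{One-element cores with a binary function}

The restriction on arities in Theorem~\ref{thm:one} cannot be dropped.

\begin{corollary}\label{cor:pair}
After adding one binary and two unary function symbols to their vocabularies, Theorems~\ref{thm:rank} and~\ref{thm:const} hold with $PSC(1)$ in place of $PSC(2)$. In particular, (H) fails for $k=1$ over a finite vocabulary.
\end{corollary}
\pf Let $T$ be $T_\alpha$ or $T_\infty$. Obtain $T'$ by adding the axiom
\[
\forall x\forall y\,\bigl(l(p(x,y))=x\wedge r(p(x,y))=y\bigr).
\]
Given a model of $T'$, let $(a,b)$ be a core of its reduct with respect to $T$. A substructure containing $p(a,b)$ contains $a$ and $b$, and satisfies the new axiom. So $T'\in PSC(1)$.

For a structure $N$ in the old vocabulary, let $\widehat N$ consist of the formal terms built by $p$ from the elements of $N$. Let $l$ and $r$ be the two projections on compound terms, and the identity on $N$. Interpret the relations and constants exactly as in $N$. The reduct of $\widehat N$ is $N$ together with elements that occur in no relation. Such elements affect none of the axioms of $T$, so $\widehat N\models T'$ iff $N\models T$.

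An embedding $f:B_0\rightarrow M$ extends termwise to an embedding $\widehat f:\widehat{B_0}\rightarrow\widehat M$, and $f\subseteq g$ implies $\widehat f\subseteq\widehat g$. Also, a finite set of terms mentions only finitely many elements. Hence if $B$ is $\alpha$-embeddable in $M$ over $A$, then $\widehat B$ is $\alpha$-embeddable in $\widehat M$ over $\widehat A$. It follows that if $M$ is $\alpha$-opaque for $T$, then $\widehat M$ is $\alpha$-opaque for $T'$.\epf

\section{Additional observations on first order axioms}\label{sec:fo}

One might hope to turn Theorem~\ref{thm:fo} into an equivalence by imposing some further condition on the set of axioms. We show that no condition of the usual kind works.

Identify a digraph theory with a point of the Cantor space of all sets of digraph sentences. A subset of this space is \emph{analytic} if it is a projection of a Borel set, and \emph{coanalytic} if its complement is analytic. The set of trees $D\subseteq\omega^{<\omega}$ with no infinite branch is complete coanalytic under continuous reductions, and so is not analytic \cite[Section 27.A]{kechris}. Our reduction elaborates Example 1.

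\begin{theorem}\label{thm:complete}
For each $k\ge1$, the set of digraph theories in $PSC(k)$ is complete coanalytic.
\end{theorem}
\pf We have $T\notin PSC(k)$ iff there are $M\models T$ and, for each $\bar a\in M^k$, a substructure $N_{\bar a}\not\models T$ containing $\bar a$. By the L\"owenheim-Skolem theorem, each $N_{\bar a}$ can be taken countable. Then $M$ can be replaced by a countable elementary substructure that includes $N_{\bar a}$ whenever it contains $\bar a$. Satisfaction is a Borel relation on codes of countable structures. So the complement of our set is analytic.

For hardness, fix a bijection $\ell:\omega^{<\omega}\rightarrow\{2,3,\ldots\}$. Let $Y_s(x)$ be the existential formula saying that $x$ is on a directed cycle of length $\ell(s)$. For a tree $D$, let $T_D$ consist of the following sentences.
\begin{enumerate}[(a)]
\item $\neg\exists x\,Y_s(x)$, for $s\notin D$.
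\item $\neg(\exists x\,Y_s(x)\wedge\exists x\,Y_t(x))$, for incomparable $s,t$.
\item $\exists x\bigwedge_{s\in F}\neg Y_s(x)$, for finite $F\subseteq\omega^{<\omega}$.
\end{enumerate}
The map $D\mapsto T_D$ is continuous.

Suppose $D$ has no infinite branch, and let $M\models T_D$. By (a) and (b), the set of $s$ for which $Y_s$ is satisfied in $M$ is a chain in $D$, and so is finite. By (c), some vertex satisfies no $Y_s$. This vertex witnesses all the sentences (c) in every substructure containing it, while (a) and (b) are universal. Thus $T_D\in PSC(1)\subseteq PSC(k)$.

Suppose $D$ has an infinite branch $s_0\subsetneq s_1\subsetneq\cdots$. The disjoint union of directed cycles of lengths $\ell(s_0),\ell(s_1),\ldots$ is a model of $T_D$. Each finite set of its vertices lies in a finite union of these cycles, which violates (c). Thus $T_D\notin PSC(k)$.\epf

\begin{corollary}\label{cor:nofo}
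Let $k\ge1$. There is no analytic set $\mathcal S$ of digraph theories such that a digraph theory is in $PSC(k)$ iff it is equivalent to a member of $\mathcal S$.
\end{corollary}
\pf Two theories are equivalent iff each sentence of either follows from finitely many sentences of the other. This is a Borel relation. So the theories equivalent to members of an analytic set form an analytic set, and Theorem~\ref{thm:complete} applies.\epf

In the {\lt} theorem, and in the theorem on $\forall^k\exists^*$ theories in \cite{SAC16}, $\mathcal S$ consists of all subsets of a fixed set of sentences, and so is closed. The corollary excludes much more. For instance, it excludes every condition of the form ``the axioms can be listed in a sequence having a given Borel property''.

\section{Proof of Theorem~\ref{thm:char}}\label{sec:proof}

Throughout this section, $\tau$ has at most countably many function and constant symbols, and $\bar x=(x_1,\ldots,x_k)$. We express the failure of a tuple to be a core by an infinite string of existential quantifiers, and then approximate that string along the ordinals. The method is that of Svenonius \cite{svenonius} and Vaught \cite{vaught}. To bound the ordinal we use the undefinability of well-order. See \cite{LE}, and also \cite[Section 11.5]{hodges} and \cite{keisler-book}.

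\begin{theorem}[Lopez-Escobar, Morley]\label{thm:wo}
Let $\Lambda$ be a sentence of \Linf\ in all of whose models $<$ linearly orders a unary predicate $O$. Suppose that for every ordinal $\alpha$, $\Lambda$ has a model in which $(O,<)$ is a well-order of type at least $\alpha$. Then $\Lambda$ has a model in which $(O,<)$ is not a well-order. If $\Lambda$ is in \Lone, it is enough to assume this for all $\alpha<\omega_1$.
\end{theorem}

\begin{lemma}\label{lem:herbrand}
For each FO sentence $\sigma$ there are quantifier-free FO formulae $\delta_n(\bar x,y_0,\ldots,y_{n-1})$, for $n<\omega$, such that the following are equivalent for every structure $M$ and every $\bar a\in M^k$.
\begin{enumerate}
\item $\bar a$ lies in a substructure of $M$ satisfying $\sigma$.
\item There are $b_0,b_1,\ldots\in M$ with $M\models\delta_n(\bar a,b_0,\ldots,b_{n-1})$ for all $n$.
\end{enumerate}
\end{lemma}
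\pf Using dummy quantifiers if necessary, write $\sigma$ as
\[
\forall u_1\exists v_1\ldots\forall u_r\exists v_r\ \mu(u_1,v_1,\ldots,u_r,v_r),
\]
with $r\ge1$ and $\mu$ quantifier-free. Take new constants $e_0,\ldots,e_k$ and new function symbols $g_1,\ldots,g_r$, where $g_i$ has arity $i$. The set $G$ of closed terms of the enlarged vocabulary is countably infinite. Match $G$ bijectively with the variables $y_0,y_1,\ldots$, and write $y[t]$ for the variable of the term $t$. Let $\Delta$ consist of the following $\tau$-formulae, where $t_1,t_2,\ldots$ range over $G$.
\begin{enumerate}[(a)]
\item $y[e_i]=x_i$, for $1\le i\le k$.
\item $y[f(t_1,\ldots,t_m)]=f(y[t_1],\ldots,y[t_m])$, for each function symbol $f$ of $\tau$, constants being the case $m=0$.
\item $\mu\bigl(y[t_1],\,y[g_1(t_1)],\,\ldots,\,y[t_r],\,y[g_r(t_1,\ldots,t_r)]\bigr)$.
\end{enumerate}
Let $\delta_n$ be the conjunction of the finitely many members of $\Delta$ whose variables are among $\bar x,y_0,\ldots,y_{n-1}$. Then (2) says that $\Delta$ can be satisfied in $M$ with $\bar x=\bar a$.

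Suppose $N\subseteq M$ is as in (1). Interpret the $g_i$ as Skolem functions for $\sigma$ in $N$, interpret $e_i$ as $a_i$ for $i\ge1$, and interpret $e_0$ as any element of $N$. Giving $y[t]$ the value of $t$ satisfies $\Delta$ in $N$, and hence in $M$.

Conversely, suppose that values $b[t]$ satisfy $\Delta$ in $M$. By (a) and (b), they form a substructure $N$ containing $\bar a$. Choose for each element of $N$ a term $t$ such that the element is $b[t]$. If the terms chosen for $u_1,\ldots,u_i$ are $t_1,\ldots,t_i$, put $v_i=b[g_i(t_1,\ldots,t_i)]$. By (c), these choices witness $N\models\sigma$.\epf

\noindent\textit{Proof of Theorem~\ref{thm:char}}: If $T$ is equivalent to $\exists\bar x\,\psi$ with $\psi$ universal, then every witness is a core. So $T\in PSC(k)$.

Conversely, let $T\in PSC(k)$. For $\phi\in T$, let $\delta^\phi_n$ be the formulae that Lemma~\ref{lem:herbrand} gives for $\neg\phi$. By recursion on the ordinal $\alpha$, for all $n$ at once, define
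\[
\rho^\phi_{n,\alpha}(\bar x,y_0,\ldots,y_{n-1})\ =\ \delta^\phi_n\ \wedge\ \bigwedge_{\beta<\alpha}\exists y_n\,\rho^\phi_{n+1,\beta}.
\]
Note that $\rho^\phi_{n,\alpha}$ implies $\rho^\phi_{n,\beta}$ for $\beta\le\alpha$. Let $\psi_\alpha(\bar x)$ be $\bigwedge_{\phi\in T}\neg\rho^\phi_{0,\alpha}$, with the negations pushed inwards. This is a universal formula of \Linf, and it is in \Lone\ if $\tau$ and $\alpha$ are countable.

\medskip
\noindent\textbf{Step 1: $\exists\bar x\,\psi_\alpha$ implies $T$, for every $\alpha$.} Suppose $M\models\neg\phi$ for some $\phi\in T$, and let $\bar a\in M^k$. Lemma~\ref{lem:herbrand}, applied to the substructure $M$ itself, gives $b_0,b_1,\ldots$ satisfying all the $\delta^\phi_n$. By induction on $\alpha$, we have $M\models\rho^\phi_{n,\alpha}(\bar a,b_0,\ldots,b_{n-1})$ for all $n$, with $b_n$ as the witness for $y_n$. Thus $\psi_\alpha(\bar a)$ fails.

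\medskip
\noindent\textbf{Step 2: $T$ implies $\exists\bar x\,\psi_\alpha$, for some $\alpha$.} Suppose not. Then for each $\alpha$ there is a model $M_\alpha$ of $T$ satisfying $\forall\bar x\bigvee_{\phi\in T}\rho^\phi_{0,\alpha}$.

Consider two-sorted structures, coded as usual by unary predicates. The first sort is a $\tau$-structure. The second sort $O$, with variables $w,w'$, carries a relation $<$. There are also relations $R^\phi_n(w,\bar x,\bar y)$ for $\phi\in T$ and $n<\omega$, where $\bar y=(y_0,\ldots,y_{n-1})$. Let $\Lambda$ be the sentence of \Linf\ asserting the following.
\begin{enumerate}[(a)]
\item The first sort satisfies $T$, and $<$ linearly orders $O$.
\item $\forall\bar x\,\bigvee_{\phi\in T}\forall w\,R^\phi_0(w,\bar x)$.
\item For all $\phi$ and $n$, the universal closure of
\[
R^\phi_n(w,\bar x,\bar y)\ \rightarrow\ \Bigl(\delta^\phi_n(\bar x,\bar y)\wedge(\forall w'<w)\,\exists y_n\,R^\phi_{n+1}(w',\bar x,\bar y,y_n)\Bigr).
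\]
\end{enumerate}
For each $\alpha$ we obtain a model of $\Lambda$ by taking $M_\alpha$ as the first sort, taking $O=\alpha+1$, and letting $R^\phi_n(\beta,\bar x,\bar y)$ hold iff $\rho^\phi_{n,\beta}(\bar x,\bar y)$ holds in $M_\alpha$. By Theorem~\ref{thm:wo}, $\Lambda$ has a model with a sequence $w_0>w_1>\cdots$ in $O$. Let $N\models T$ be its first sort.

Take any $\bar a\in N^k$. By (b), there is $\phi\in T$ with $R^\phi_0(w_0,\bar a)$. Applying (c) repeatedly, we choose $b_0,b_1,\ldots\in N$ such that $R^\phi_n(w_n,\bar a,b_0,\ldots,b_{n-1})$ holds for all $n$. By (c) again, this sequence satisfies all the $\delta^\phi_n$. By Lemma~\ref{lem:herbrand}, $\bar a$ lies in a substructure of $N$ satisfying $\neg\phi$. So no $k$-tuple of $N$ is a core, which contradicts $T\in PSC(k)$.

If $\tau$ is countable, then $\Lambda$ is in \Lone, and the contradiction needs the models $M_\alpha$ only for $\alpha<\omega_1$. So in that case some countable $\alpha$ works.\epf

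\section{Conclusion and Future Work}\label{sec:concl}

The bound of $k$ existential quantifiers in \cite{source} holds for all $PSC(k)$ theories, although the hypothesis (H) is false in general. An exact description of these theories is available in infinitary logic. Its rank cannot be bounded by a countable ordinal, its restriction on the vocabulary cannot be removed, and for $k\ge1$ it cannot be replaced by an analytic condition on FO axioms.

The counterexamples in Theorem~\ref{thm:rank} use infinite linear orders. It would be interesting to know whether (H) holds for all $k$ when the models of the theory have bounded degree. It also remains to be seen whether there is a similarly simple version of Theorem~\ref{thm:eka} for prefixes in which several quantifier blocks have prescribed lengths, as asked in \cite{thesis}.

\end{document}
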